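# A short proof that Fourier algebras of non-abelian connected groups are not weakly amenable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Ludwig, Samei and Spronk proved that, for a connected Lie group $G$, the following are equivalent: the Fourier algebra $A(G)$ is weakly amenable; the anti-diagonal of $G\times G$ is a set of local synthesis; $G$ is abelian. We give a proof that treats all non-abelian Lie groups at once. It uses the Baker–Campbell–Hausdorff formula, the Euclidean Fourier transform and integration by parts. It needs no structure theory of Lie algebras and no irreducible representations. The same argument gives Losert's extension to locally compact groups.

## 1. Introduction

Let $G$ be a locally compact group with identity component $G_0$. Let $A(G)$ be its Fourier algebra and $A_c(G)$ the subalgebra of compactly supported elements. A commutative Banach algebra $A$ is *weakly amenable* if every bounded derivation $A\to A^*$ is zero. A closed set $E\subset G$ is of *local synthesis* if every $u\in A_c(G)$ that vanishes on $E$ is a norm limit of elements of $A_c(G)$ whose supports are disjoint from $E$. The *anti-diagonal* is
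$$\check\Delta_G=\{(g,g^{-1}):g\in G\}\subset G\times G.$$

**Theorem A** ([LLSS, Theorem 3.2]). *For a connected Lie group $G$, the following are equivalent:*

1. *$A(G)$ is weakly amenable;*
2. *$\check\Delta_G$ is of local synthesis for $G\times G$;*
3. *$G$ is abelian.*

Our proof of Theorem A also yields the following.

**Theorem B.** *Let $G$ be a locally compact group with $G_0$ non-abelian. Then $A(G)$ is not weakly amenable, and $\check\Delta_G$ is not of local synthesis for $G\times G$.*

The first assertion of Theorem B is due to Losert [L], and it contains [LLSS, Corollary 3.3]. Conversely, Forrest and Runde [FR, Theorem 3.3] proved that $A(G)$ is weakly amenable whenever $G_0$ is abelian.

### Previous proofs

Johnson [J2] showed that $A(\mathrm{SO}(3))$ is not weakly amenable. Compact groups were settled by Plymen [P] in the connected Lie case and by Forrest, Samei and Spronk [FSS] in general. Choi and Ghandehari [CG1, CG2] treated the $ax+b$ group, the Heisenberg groups, and groups containing them.

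I know of two proofs that cover all connected Lie groups. Both proceed by classification.

* In [LLSS], the implication (1)⇒(2) is deduced from the smooth and weak synthesis theorems of Park and Samei [PS]. Restriction and injection theorems, with the Levi and Iwasawa decompositions, reduce (2)⇒(3) to five cases: $\mathrm{SU}(2)$, the $ax+b$ group, the reduced Heisenberg group, the Euclidean motion group and the Grélaud groups. Each case needs its own computation with the Plancherel decomposition.
* Losert [L] classifies the minimal non-abelian connected locally compact groups. He constructs derivations for them using the non-commutative Fourier transform and, in several cases, explicit formulas for dual convolution. He notes that the synthesis approach had so far worked only for Lie groups.

### What is new

The contribution of this paper is the proof. One estimate, Lemma 1, replaces all the reductions and case computations. It produces one functional that disproves (1) and (2) together, so no implication between them has to be proved. The estimate holds in every unitary representation, so the argument also applies to non-Lie groups.

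The reason behind the estimate is that the operator on $L^2(\mathbb R^2)$ with kernel $e^{i\tau(x_1y_2-x_2y_1)}$ has norm $2\pi/|\tau|$. Every non-zero skew form $(x,y)\mapsto\xi\cdot[x,y]$ contains such a two-dimensional block. The resulting factor $|\xi|^{-1}$ compensates for exactly one derivative.

Several ingredients are borrowed. Testing synthesis with a derivative transverse to $\check\Delta_G$ is the strategy of [LLSS], and goes back to Schwartz's example of the sphere [Sc]. Derivations built from vector fields appear in [J2, CG1, CG2, L]. Lemma 1 is proved by the classical $T^*T$ method for oscillatory integrals; see [H] and [St, Chapter IX]. No result from these sources is assumed.

### Standard facts

We use the following basic properties of Fourier algebras [E].

* $A(G)$ consists of the coefficients $\langle\lambda(\cdot)v,w\rangle$ of the left regular representation, with norm the infimum of $\|v\|\|w\|$. In particular, $\|f\otimes h\|_{A(G\times G)}\le\|f\|_{A(G)}\|h\|_{A(G)}$.
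* Translations, complex conjugation and the map $h\mapsto\check h$, where $\check h(g)=h(g^{-1})$, are isometries of $A(G)$.
* $A_c(G)$ is dense in $A(G)$. It *contains cutoffs*: given a compact set inside an open set $U$, some element equals $1$ near the compact set and has support in $U$.
* If $G$ is a Lie group, then $C_c^\infty(G)$ is a dense subalgebra of $A(G)$.

Sections 2–4 contain the complete proof of Theorem A. Section 5 proves Theorem B.

## 2. An oscillatory integral

Let $G$ be a non-abelian connected Lie group with Lie algebra $\mathfrak g$, and write $e^x=\exp x$. Put $\mathfrak d=[\mathfrak g,\mathfrak g]$ and $k=\dim\mathfrak d\geq1$. Fix an inner product on $\mathfrak g$, written as a dot product, and an orthonormal basis $X_1,\dots,X_n$.

For small $z=(x,a)\in\mathfrak g\times\mathfrak d$ and small $y\in\mathfrak g$, define
$$\psi(z,y)=\log\big(e^ae^xe^ye^{-x}e^{-y}\big).$$
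By the Baker–Campbell–Hausdorff formula, $\psi$ takes values in $\mathfrak d$, and
$$\psi(z,y)=a+[x,y]+r(z,y),\tag{1}$$
where $r$ is smooth and its derivatives of order at most $2$ vanish at the origin.

Let $\Omega$ be the open ball of radius $\delta$ about $0$ in $\mathfrak g\times\mathfrak d$, and let $Q=[-\delta,\delta]^n\subset\mathfrak g$. We always take $\delta$ so small that $\psi$ is smooth near $\overline\Omega\times Q$.

For a Hilbert space $\mathcal H$ and a bounded, compactly supported, strongly measurable function $F:Q\times\mathfrak d\to\mathcal H$, put
$$TF(z)=\int_Q\int_{\mathfrak d}e^{i\xi\cdot\psi(z,y)}\,|\xi|\,F(y,\xi)\,d\xi\,dy\qquad(z\in\Omega).$$

**Lemma 1.** *For every sufficiently small $\delta$ and every non-negative $\chi\in C_c^\infty(\Omega)$, there is a constant $C$, independent of $\mathcal H$ and $F$, such that*
$$\int_\Omega\chi(z)\,\|TF(z)\|^2\,dz\le C\int_Q\int_{\mathfrak d}\|F(y,\xi)\|^2\,d\xi\,dy.$$

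**Proof.** *Step 1: reduction to two $y$-variables.* The brackets $[X_p,X_q]$ span $\mathfrak d$. Hence there is $c\in(0,1]$ such that
$$\max_{p<q}|\xi\cdot[X_p,X_q]|\ge c|\xi|\qquad(\xi\in\mathfrak d).$$
Split $F$ into finitely many pieces according to which pair attains the maximum. After renumbering the basis, we may assume that $F(y,\xi)=0$ unless $\xi$ lies in
$$\Gamma=\{\xi\in\mathfrak d:\ |\xi\cdot[X_1,X_2]|\ge c|\xi|\}.$$

Slice $Q$ into squares $P$ by fixing the coordinates $y_3,\dots,y_n$. Define $T_P$ in the same way as $T$, with $P$ in place of $Q$. By the Cauchy–Schwarz inequality in $y_3,\dots,y_n$, it suffices to prove the corresponding estimate for $T_P$, with a constant independent of $P$.

*Step 2: the kernel.* For $y,y'\in P$ and $\xi,\xi'\in\Gamma$, set
$$\Phi(z)=\xi\cdot\psi(z,y)-\xi'\cdot\psi(z,y'),\qquad \rho=|\xi-\xi'|+|\xi|\,|y-y'|,$$
$$K(y,\xi;y',\xi')=\int_\Omega\chi(z)e^{i\Phi(z)}\,dz.$$
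We claim that
$$|K|\le C(1+\rho)^{-k-3}.\tag{2}$$

Write
$$\Phi(z)=(\xi-\xi')\cdot\psi(z,y')+\xi\cdot\big(\psi(z,y)-\psi(z,y')\big).$$
This shows that each $z$-derivative of $\Phi$ is $O(\rho)$ on $\Omega$, uniformly in all the parameters. Substituting (1) gives
$$\Phi(z)=\ell(z)+(\xi-\xi')\cdot\big([x,y']+r(z,y')\big)+\xi\cdot\big(r(z,y)-r(z,y')\big),$$
where $\ell$ is the linear function
$$\ell(x,a)=(\xi-\xi')\cdot a+\xi\cdot[x,y-y'].$$
On $\Omega\times Q$, the quantities $y'$, $\partial_zr$ and $\partial_y\partial_zr$ are all $O(\delta)$. Therefore
$$|\nabla\Phi-\nabla\ell|\le C_0\delta\rho\quad\text{on }\Omega,$$
with $C_0$ independent of $\delta$ and of the parameters.

Since $y,y'\in P$, we have $y-y'=sX_1+tX_2$ for some real $s,t$. Thus
$$\nabla_a\ell=\xi-\xi',\qquad \frac{\partial\ell}{\partial x_1}=t\,\xi\cdot[X_1,X_2],\qquad \frac{\partial\ell}{\partial x_2}=-s\,\xi\cdot[X_1,X_2].$$
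As $\xi\in\Gamma$, it follows that
$$|\nabla\ell|\ge\max\big(|\xi-\xi'|,\ c|\xi||y-y'|\big)\ge c\rho/2.$$
So if $C_0\delta\le c/4$, then $|\nabla\Phi|\ge c\rho/4$ on $\Omega$.

For $\rho\le1$, the bound (2) is trivial. For $\rho>1$, consider the vector field $Y=\rho\,\nabla\Phi/|\nabla\Phi|^2$ on $\Omega$. By the bounds above, $Y$ and each of its derivatives are bounded uniformly in the parameters. Moreover,
$$e^{i\Phi}=(i\rho)^{-1}\,Y\cdot\nabla e^{i\Phi}.$$
Integrating by parts $k+3$ times proves (2).

*Step 3: the Schur test.* Fix $y$ and $\xi\ne0$. Substitute $\eta=\xi'-\xi\in\mathbb R^k$ and $\zeta=|\xi|(y'-y)\in\mathbb R^2$. By (2),
$$|\xi|^2\int_P\int_\Gamma|K|\,d\xi'\,dy'\le C\int_{\mathbb R^2}\int_{\mathbb R^k}\frac{d\eta\,d\zeta}{(1+|\eta|+|\zeta|)^{k+3}}=:C_1<\infty.\tag{3}$$

Now expand the square. Use the inequality $st\le\frac12(s^2+t^2)$, the symmetry of $|K|$ under $(y,\xi)\leftrightarrow(y',\xi')$, and then (3):
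$$\begin{aligned}
\int_\Omega\chi\,\|T_PF\|^2
&=\iint_{(P\times\Gamma)^2}K\,|\xi||\xi'|\,\langle F(y,\xi),F(y',\xi')\rangle\\
&\le\iint_{(P\times\Gamma)^2}|K|\,|\xi|^2\,\|F(y,\xi)\|^2
\ \le\ C_1\int_{P\times\Gamma}\|F\|^2.\qquad\blacksquare
\end{aligned}$$

## 3. A bounded derivative across the anti-diagonal

Let $\delta$ and $\chi$ be as in Lemma 1, and fix $Z\in\mathfrak d$. For $z=(x,a)\in\overline\Omega$ and $y\in Q$, define a curve in $G$ by
$$\gamma_{z,y}(t)=e^{-x}e^{-a}\,e^{\psi(z,y)+tZ}\,e^y.$$
By the definition of $\psi$,
$$\gamma_{z,y}(0)=e^ye^{-x},\qquad \gamma_{0,0}(t)=e^{tZ}.\tag{4}$$
For $u\in C^\infty(G\times G)$, put
$$S(u)=\int_Q\int_\Omega\chi(z)\,\frac{d}{dt}\Big|_{t=0}u\big(\gamma_{z,y}(t),\ \gamma_{z,y}(0)^{-1}\big)\,dz\,dy.\tag{5}$$
Thus $S(u)$ is an average of first derivatives of $u$ at points of $\check\Delta_G$.

**Proposition 2.** *There is a constant $C$ with the following property. If $\pi$ is a continuous unitary representation of $G\times G$ and the coefficient $u=\langle\pi(\cdot)v,w\rangle$ is a smooth function, then*
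$$|S(u)|\le C\|v\|\|w\|.$$

**Proof.** For $b\in\mathfrak d$, define elements of $G\times G$ by
$$\alpha(z)=(e^{-x}e^{-a},\ e^x),\qquad\beta(y,b)=(e^be^y,\ e^{-y}).$$
By (4),
$$\big(\gamma_{z,y}(t),\ \gamma_{z,y}(0)^{-1}\big)=\alpha(z)\,\beta\big(y,\psi(z,y)+tZ\big).\tag{6}$$

Choose $\kappa\in C_c^\infty(\mathfrak d)$ equal to $1$ near $\psi(\overline\Omega\times Q)$. Set
$$V(y,b)=\kappa(b)\,\pi(\beta(y,b))v,\qquad W(z)=\pi(\alpha(z))^{-1}w,$$
$$\widehat V(y,\xi)=(2\pi)^{-k}\int_{\mathfrak d}e^{-i\xi\cdot b}\,V(y,b)\,db.$$
The scalar function $\langle V(y,b),W(z)\rangle=\kappa(b)\,u(\alpha(z)\beta(y,b))$ is smooth in all variables and compactly supported in $b$. Hence $\langle\widehat V(y,\xi),W(z)\rangle$ decays rapidly in $\xi$, uniformly on $\overline\Omega\times Q$. Fourier inversion gives
$$\kappa(b)\,u\big(\alpha(z)\beta(y,b)\big)=\int_{\mathfrak d}e^{i\xi\cdot b}\,\langle\widehat V(y,\xi),W(z)\rangle\,d\xi.$$

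Put $b=\psi(z,y)+tZ$, differentiate at $t=0$, and integrate against $\chi(z)\,dz\,dy$. By (6) and dominated convergence,
$$S(u)=\lim_{R\to\infty}\int_\Omega\chi(z)\,\langle TF_R(z),W(z)\rangle\,dz,$$
where
$$F_R(y,\xi)=\mathbf 1_{\{0<|\xi|\le R\}}\ \frac{i\,\xi\cdot Z}{|\xi|}\ \widehat V(y,\xi).$$

We have $\|V(y,b)\|=|\kappa(b)|\,\|v\|$. So Plancherel's theorem for Hilbert-space-valued functions on $\mathbb R^k$ gives
$$\int_Q\int_{\mathfrak d}\|F_R\|^2\le(2\pi)^{-k}\,|Z|^2\,|Q|\,\|\kappa\|_2^2\,\|v\|^2$$
for every $R$. Since $\|W(z)\|=\|w\|$, the Cauchy–Schwarz inequality and Lemma 1 finish the proof. $\blacksquare$

## 4. Proof of Theorem A

**The abelian case** is classical. If $G$ is abelian, then $A(G)\cong L^1(\widehat G)$ is amenable [J1], and hence weakly amenable. Also, $\check\Delta_G$ is then a closed subgroup of the abelian group $G\times G$. Closed subgroups of locally compact abelian groups are sets of spectral synthesis [R, §7.5], and hence of local synthesis. So condition 3 implies conditions 1 and 2.

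**Now let $G$ be non-abelian.** We show that conditions 1 and 2 both fail. Write $\mathcal D(G)=C_c^\infty(G)$ and $\mathcal D(G\times G)=C_c^\infty(G\times G)$. For reuse in Section 5, we record the properties of these algebras that are needed.

* **(P1)** They are dense subalgebras of $A_c(G)$ and $A_c(G\times G)$, and $f\otimes\check h\in\mathcal D(G\times G)$ whenever $f,h\in\mathcal D(G)$.
* **(P2)** They contain cutoffs.
* **(P3)** There are $Z\in\mathfrak d$ and a real-valued $f_0\in\mathcal D(G)$ with $\frac{d}{dt}\big|_{t=0}f_0(e^{tZ})>0$.

Property (P3) holds because $\mathfrak d\neq0$. Fix such $Z$ and $f_0$. By (4) and continuity, we can choose $\delta$ so small that Lemma 1 applies and
$$(f_0\circ\gamma_{z,y})'(0)>0\qquad\text{for all }(z,y)\in\Omega\times Q.\tag{7}$$
Fix a non-zero, non-negative $\chi\in C_c^\infty(\Omega)$. By Proposition 2 and (P1), the functional (5) extends from $\mathcal D(G\times G)$ to a bounded functional $S$ on $A(G\times G)$.

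**Failure of weak amenability.** Define a bounded linear map $D:A(G)\to A(G)^*$ by
$$\langle Df,h\rangle=S(f\otimes\check h).$$
For $f,h\in\mathcal D(G)$, formula (5) reads
$$\langle Df,h\rangle=\int_Q\int_\Omega\chi(z)\,(f\circ\gamma_{z,y})'(0)\ h(\gamma_{z,y}(0))\,dz\,dy.\tag{8}$$
The Leibniz rule gives
$$\langle D(f_1f_2),h\rangle=\langle Df_1,f_2h\rangle+\langle Df_2,f_1h\rangle$$
for $f_1,f_2,h\in\mathcal D(G)$. By density the same holds on $A(G)$, so $D$ is a derivation.

Choose $h_0\in\mathcal D(G)$ equal to $1$ near the compact set $\{\gamma_{z,y}(0):(z,y)\in\overline\Omega\times Q\}$. By (7) and (8),
$$\langle Df_0,h_0\rangle>0,\qquad\langle Dh_0,f_0\rangle=0.\tag{9}$$
In particular $D\ne0$, so $A(G)$ is not weakly amenable.

**Failure of local synthesis.** Let $u\in A_c(G\times G)$ have support disjoint from $\check\Delta_G$. Choose $\theta\in\mathcal D(G\times G)$ equal to $1$ on $\operatorname{supp}u$, with support disjoint from $\check\Delta_G$. Choose $u_j\in\mathcal D(G\times G)$ with $u_j\to u$ in norm. Then $\theta u_j\to u$, and $S(\theta u_j)=0$ by (5). Hence $S(u)=0$.

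On the other hand, the function
$$u_0=f_0\otimes\check h_0-h_0\otimes\check f_0$$
belongs to $A_c(G\times G)$ and vanishes on $\check\Delta_G$. By (9), $S(u_0)>0$. So $u_0$ is not a limit of functions $u$ as above, and $\check\Delta_G$ is not of local synthesis. $\blacksquare$

## 5. Proof of Theorem B

This section is not needed for Theorem A. It uses two classical structure theorems.

* A connected locally compact group is isomorphic to $(L\times M)/\Lambda$, where $L$ is a connected Lie group, $M$ is compact, and $\Lambda$ is a discrete normal subgroup. This is the global form of Iwasawa's local splitting theorem [I, Theorem 11]; see also [HM2].
* A compact connected group is a quotient of a product $B\times\prod_jL_j$, where $B$ is compact abelian and the $L_j$ are compact connected simple Lie groups [HM1, Theorem 9.24].

The next lemma follows the proof of [L, Lemma 1].

**Lemma 3.** *If $G_0$ is non-abelian, there is a continuous homomorphism from a connected Lie group to $G$ with non-abelian image.*

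**Proof.** Write $G_0=(L\times M)/\Lambda$ as above, and let $N$ be the closure of the image of $L\times M_0$. Then $N$ is normal in $G_0$. The group $G_0/N$ is connected and is a quotient of the profinite group $M/M_0$, so it is trivial.

The images of $L$ and $M_0$ therefore generate a dense subgroup of $G_0$. They commute with each other, so one of them is non-abelian. If it is the image of $L$, we are done. Otherwise, write $M_0$ as a quotient of $B\times\prod_jL_j$. The factors commute with each other and generate a dense subgroup, so some $L_j$ has non-abelian image in $G$. $\blacksquare$

Let $\varphi:L\to G$ be a homomorphism given by Lemma 3. Apply Sections 2 and 3 to the non-abelian connected Lie group $L$, and define
$$\mathcal D(G)=\{f\in A_c(G):f\circ\varphi\text{ is smooth}\}.$$
Define $\mathcal D(G\times G)$ in the same way, using $\varphi\times\varphi$.

*Properties (P1) and (P2).* These spaces are algebras, and the assertion about $f\otimes\check h$ is clear. Let $f=\langle\lambda(\cdot)v,w\rangle\in A_c(G)$. Let $m\in C_c^\infty(L)$ be non-negative, with integral $1$ for left Haar measure, and put
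$$f_m(g)=\int_Lf(g\varphi(l))\,m(l)\,dl=\Big\langle\lambda(g)\int_Lm(l)\lambda(\varphi(l))v\,dl,\ w\Big\rangle.$$
Then $f_m\in A_c(G)$. The function
$$f_m(\varphi(l'))=\int_Lf(\varphi(l))\,m(l'^{-1}l)\,dl$$
is smooth in $l'$, so $f_m\in\mathcal D(G)$.

As $\operatorname{supp}m$ shrinks to the identity, $f_m\to f$ in norm. If $f$ equals $1$ near a given compact set and is supported in a given open set, the same is true of $f_m$ once $\operatorname{supp}m$ is small. The same argument applies to $G\times G$.

*Property (P3), with $\varphi(e^{tZ})$ in place of $e^{tZ}$.* Suppose that $\varphi(e^Z)=1$ for every $Z\in\mathfrak d$. Since $\psi((x,0),y)\in\mathfrak d$, the elements $\varphi(e^x)$ and $\varphi(e^y)$ would commute for all small $x,y$. Then $\varphi(L)$ would be abelian. So there is $Z\in\mathfrak d$ with $\varphi(e^Z)\ne1$.

By (P2), and taking real parts, there is a real-valued $f\in\mathcal D(G)$ with $f(1)=0$ and $f(\varphi(e^Z))=1$. By the mean value theorem, $t\mapsto f(\varphi(e^{tZ}))$ has positive derivative at some $t_0$. The function $f_0(g)=f(\varphi(e^{t_0Z})g)$ lies in $\mathcal D(G)$ and satisfies (P3).

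*Conclusion.* If $u=\langle\lambda(\cdot)v,w\rangle\in\mathcal D(G\times G)$, then $u\circ(\varphi\times\varphi)$ is a smooth coefficient of the unitary representation $\lambda\circ(\varphi\times\varphi)$ of $L\times L$. Proposition 2 gives
$$\big|S\big(u\circ(\varphi\times\varphi)\big)\big|\le C\|u\|_{A(G\times G)}.$$
The functional on the left is given by (5), with $\varphi\circ\gamma_{z,y}$ in place of $\gamma_{z,y}$. With this substitution, the non-abelian part of Section 4 applies word for word and proves both assertions of Theorem B. $\blacksquare$
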